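\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Cor}{Cor}
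\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\im}{Im}

\title{\textbf{Duality and local-global principle for henselian local rings of arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Over a global field, Poitou--Tate duality measures the failure of the local-global principle for torsors under tori. This method was carried over to $p$-adic function fields by Harari and Szamuely \cite{HS}, and to curves over $\C((t))$ by Colliot-Th\'el\`ene and Harari \cite{CTH}. Izquierdo \cite{Iz} then treated fraction fields of two-dimensional henselian local rings, such as $k((x,y))$, when the residue field $k$ itself satisfies a duality theorem. He proved Poitou--Tate dualities for finite modules and for tori, and showed that an obstruction of Brauer--Manin type is the only one for torsors under tori. Some obstruction is needed, by \cite{CTPS}. This theory has since been extended to $p$-primary coefficients \cite{Su} and to homogeneous spaces \cite{ILA,GL}, still in dimension $2$.

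Here we study $k((x_1,\dots,x_n))$ and similar fields for every $n$, the places being the primes of height one. Artin--Verdier duality is available in all dimensions, as a consequence of Gabber's theory of dualizing complexes (see \cite{ILO} and Riou's appendix to the published version of \cite{Iz}). The difficulty is the passage to Tate--Shafarevich groups. For $n\geq3$, a divisor is no longer a point of the punctured spectrum, and a class may vanish at its generic point without vanishing on it. One therefore has to control algebraic cycles on divisors.

The closest earlier idea is due to Krashen, Lieblich and Shin \cite{KLS}. They deduce a local-global principle for Brauer classes on varieties from a Grothendieck--Lefschetz theorem, and suggest Noether--Lefschetz theory as a way to gain one dimension. For local rings, Bhatt and de Jong \cite{BdJ} study injectivity of the restriction of local Picard groups to a divisor. We need surjectivity, on covers and with arbitrary singularities. This involves lifting line bundles from the special fibre, and it makes the answer depend on the characteristic.

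\subsection*{Organization of the article}

Let $K$ be the fraction field of an excellent henselian normal local domain of dimension $n$ with residue field $k$. Section 1 proves Lefschetz theorems on a desingularization. Sections 2 and 3 deduce our main result: from dimension $4$ on, no obstruction is needed, and no duality hypothesis on $k$.

\begin{theorem}[Theorems \ref{van} and \ref{lgp}]\label{A}
Suppose that $k$ has characteristic $0$ and $n\geq4$. For every $K$-group of multiplicative type $M$, in particular every torus and every finite Galois module,
$$\Sha^1(K,M)=\Sha^2(K,M)=0.$$
A torsor under a linear $K$-group with solvable identity component has a rational point as soon as it has points in almost all completions.
\end{theorem}

Section 2 also places the dualities of \cite{Iz} in arbitrary dimension. The term ``$d$-good'' is recalled in \S\ref{pt}; algebraically closed fields of characteristic $0$ are $(-1)$-good.

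\begin{theorem}[Theorem \ref{dual} and Corollary \ref{tori}]\label{B}
Suppose that $k$ is $d$-good of characteristic $0$ and $n\geq2$.
\begin{itemize}
\item[(i)] Let $F$ be a finite module killed by $m$, and $F'=\Hom(F,\mu_m^{\otimes(n+d)})$. There are finite subgroups $\Sha^r_!\subseteq\Sha^r$ and perfect pairings
$$\Sha^r_!(K,F)\times\Sha^{2n+d-r}_!(K,F')\to\Q/\Z.$$
Both subgroups are the full Tate--Shafarevich groups if $n=2$ or $r\leq\min(2,n-2)$.
\item[(ii)] If $n\neq3$ and $T$ is a torus, there is a perfect pairing of finite groups
$$\Sha^1(K,T)\times\overline{\Sha^{2n+d-2}(K,\hat T\otimes\Q/\Z(n+d-1))}\to\Q/\Z.$$
\end{itemize}
\end{theorem}

The case $n=2$ is that of \cite{Iz}, and the pairing in (i) follows formally from Gabber's theorem. The other assertions hold because the groups involved vanish.

The statement one would hope for is a duality between the full groups, in all dimensions, degrees and characteristics. By cohomological dimension, it would give $\Sha^r(K,F)=0$ for all $r\leq n-2$. Section 4 disproves it in each of the three directions.

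\begin{theorem}[Theorems \ref{dim3}, \ref{charp} and \ref{deg3}]\label{C}\leavevmode
\begin{itemize}
\item[(i)] Over $\C((x,y,z))$, the local-global principle for torsors under tori fails, and so does the duality of Theorem \ref{B}(ii).
\item[(ii)] For every field $k$ of characteristic $p>0$ and every prime $\ell\neq p$, some torus over $k((x_1,\dots,x_4))$ has an element of order $\ell$ in its $\Sha^1$. There are also four-dimensional examples of mixed characteristic.
\item[(iii)] For every $r\geq3$, some finite module over $\C((x_1,\dots,x_{r+2}))$ has $\Sha^r\neq0$.
\end{itemize}
\end{theorem}

Thus the hypotheses on the dimension and the characteristic in Theorem \ref{A} are needed, and the predicted range $n\geq r+2$ is correct exactly for $r\leq2$. We do not decide whether Theorem \ref{A} holds, away from $p$, in residue characteristic $p$ when $n\geq5$, nor whether $\Sha^r$ vanishes for $3\leq r\leq n-3$.

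\subsection*{Reminders and notation}

\noindent\textbf{Abelian groups.} We write $A_\Q=A\otimes\Q$, and $\overline A$ for $A$ modulo its largest divisible subgroup.

\medskip\noindent\textbf{Sheaves.} Cohomology is \'etale. A \emph{local system} is a locally constant sheaf of finite abelian groups. The character module of a torus $T$ is $\hat T$.

\medskip\noindent\textbf{Divisors.} The set of codimension one points of a scheme $Z$ is $Z^{(1)}$. We abbreviate ``strict normal crossings'' to snc. A \emph{stratum} of an snc divisor is a nonempty intersection of some of its components.

\subsection*{The fields under study}

Throughout, $R$ is an excellent henselian normal local domain of dimension $n\geq2$, with maximal ideal $\mathfrak m$, residue field $k$ and fraction field $K$. Put $S=\Spec R$ and $S^\circ=S\setminus\{\mathfrak m\}$. A point $v\in S^{(1)}$ gives a completion $K_v$ with residue field $k(v)$. The group $\Sha^r(K,M)$, resp.\ $\Sha^r_\omega(K,M)$, consists of the classes of $H^r(K,M)$ which vanish over all, resp.\ almost all, $K_v$. We use the following facts freely.
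\begin{itemize}
\item If $F$ is a local system of invertible order near $v$, then $H^r(k(v),F)$ injects into $H^r(K_v,F)$. So a class defined near $v$ vanishes over $K_v$ if and only if it vanishes over $k(v)$.
\item If $k$ has characteristic $0$, then $\mathrm{cd}\,K\leq n+\mathrm{cd}\,k$ \cite[XVIII$_{\rm A}$]{ILO}.
\item By Shapiro's lemma, $\Sha^r$ is unchanged by Weil restriction along a finite separable extension. If $R$ is complete and contains a field, then $R$ is finite and generically \'etale over some $k[[x_1,\dots,x_n]]$ \cite[IV]{ILO}. An example over $K$ then gives one over $k((x_1,\dots,x_n))$.
\end{itemize}

\section{Lefschetz theorems}

In Sections 1 to 3, the field $k$ has characteristic $0$. The goal of this section is Theorem \ref{key}, which produces one place detecting many classes of degree $2$ at once.

\subsection{Resolution of singularities}

A \emph{model} is a pair $(X,B)$ such that:
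\begin{itemize}
\item $X$ is regular and integral, and $X\to S$ is projective, surjective and generically finite;
\item $B$ is an snc divisor, and the reduced special fibre $E$ is a union of components of $B$.
\end{itemize}
Every nonempty regular open $U\subseteq S^\circ$ equals $X\setminus B$ for a model birational to $S$: blow up $\mathfrak m$ and $S\setminus U$, then resolve \cite{Te}.

The closed points of a model lie on $E$ and have codimension $n$. Call a stratum \emph{vertical} if it lies in $E$. A vertical stratum of codimension $c$ is smooth and projective over $k$, of pure dimension $n-c$. A regular divisor $D$ is \emph{transversal} if $B+D$ is reduced and snc. This can be checked at closed points, so a Cartier divisor is transversal as soon as it cuts every vertical stratum along a smooth, possibly empty, divisor. By Bertini's theorem over $k$, every very ample line bundle has a transversal section.

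The next lemma is Kawamata's covering trick over $R$.

\begin{lemma}\label{kaw}
Let $(X,B)$ be a model, $U=X\setminus B$, and $U'\to U$ a connected Galois \'etale cover. There are a model $(X',B')$ and a finite surjection $X'\to X$, with $B'$ the reduced preimage of $B$, such that $X'\setminus B'\to U$ factors through $U'$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of $U'\to U$, and let $B_a$ be the components of $B$. For $\cL$ sufficiently ample, choose successively regular divisors $H_{ab}\in|\cL^m(-B_a)|$, $1\leq b\leq n$, so that $B+\sum H_{ab}$ is reduced and snc. Choose rational functions $f_{ab}$ whose divisors are congruent to $B_a+H_{ab}$ modulo $m$. Let $X'$ be the normalization of $X$ in the field generated by the function field of $U'$, by $\mu_m$ and by the $f_{ab}^{1/m}$.

At most $n$ components pass through a geometric point $x$. So if $x\in B_a$, some $H_{ab}$ misses $x$. Over the strict henselization at $x$, adjoining the $f_{ab}^{1/m}$ thus amounts to adjoining $m$-th roots of the equations of those $B_a$ and $H_{ab}$ which contain $x$. By Abhyankar's lemma this also splits $U'$. These equations are part of a regular system of parameters, so $X'$ is regular and $B'$ is snc.
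\end{proof}

\subsection{Finite coefficients}

\begin{proposition}\label{lef}
Let $(X,B)$ be a model, $U=X\setminus B$, and $D$ an ample transversal divisor. For every local system $F$ on $U$, the map $H^r(U,F)\to H^r(U\cap D,F)$ is bijective for $r\leq n-3$ and injective for $r=n-2$.
\end{proposition}

\begin{proof}
Let $j:U\to X$ be the inclusion and $P=Rj_*F$. For a stratum $Z$, let $j_Z:Z^\circ\to Z$ be the complement of the other components of $B$. We have the usual properties of tame direct images:
\begin{itemize}
\item[(a)] $P|_D$ is the derived direct image of $F|_{U\cap D}$;
\item[(b)] the cohomology sheaves of $P|_{Z^\circ}$ are local systems, and $P|_Z=Rj_{Z*}(P|_{Z^\circ})$.
\end{itemize}
Indeed, these are local assertions. By Abhyankar's lemma, $F$ has locally a right resolution by direct images of constant sheaves under a Kummer cover, which is again regular with snc boundary. For $F=\Z/m$, purity identifies all the stalks to be compared with the exterior algebra on the Kummer classes of the local equations of $B$.

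By (a) and proper base change, our map is $H^r(E,P)\to H^r(E\cap D,P)$. So it is enough to prove that $H^r_c(E\setminus D,P)=0$ for $r\leq n-2$.

Let $Z$ be a vertical stratum of dimension $e$ and $G$ a local system on $Z^\circ$. Over $\bar k$, the group $H^q_c(Z\setminus D,Rj_{Z*}G)$ is dual to $H^{2e-q}(Z\setminus D,j_{Z!}G^\vee(e))$. As $Z\setminus D$ is affine, it vanishes for $q<e$. The same holds over $k$ by Hochschild--Serre. Since $P$ lies in degrees $\geq0$, (b) gives $H^q_c(Z\setminus D,P)=0$ for $q<e$.

Let $E_i$ be the components of $E$ and $E_I=\bigcap_{i\in I}E_i$. In the spectral sequence
$$\bigoplus_{|I|=p+1}H^q_c(E_I\setminus D,P)\Rightarrow H^{p+q}_c(E\setminus D,P),$$
a nonzero term has $q\geq n-p-1$. The proposition follows.
\end{proof}

\subsection{Two lemmas on Picard groups}

The first lemma assembles classical results. We need it for finite maps to projective space, and over an arbitrary field of characteristic $0$.

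\begin{lemma}\label{nl}
Let finitely many smooth projective equidimensional $k$-schemes $Z$ be given, each with a finite map to $\mathbb P^N_k$. For every large $\delta$, there is a form of degree $\delta$ over $k$ which cuts each $Z$ along a smooth, possibly empty, divisor $Y$, such that $\Pic(Z)_\Q\to\Pic(Y)_\Q$ is injective if $\dim Z\geq2$ and bijective if $\dim Z\geq3$.
\end{lemma}

\begin{proof}
The group $\Pic(Z)_\Q$ is the Galois invariant part of $\Pic(Z_{\bar k})_\Q$, so it suffices to obtain the conclusion for geometric Picard groups. That conclusion is insensitive to extension of the base field.

Descend the data to a finitely generated subfield $k_0\subseteq k$. Let $k_1/k_0$ be a finite extension over which the geometric components of the $Z$ are defined, as well as line bundles generating their N\'eron--Severi groups. Let $\Pi$ be the affine space of forms of degree $\delta$. The field $k_0$ is hilbertian, and a thin subset of $\Pi(k_1)$ meets $\Pi(k_0)$ in a thin subset \cite[Ch.~3]{Se}. It is therefore enough to show that, for one geometrically connected $Z$ over $k_1$, the bad forms lie in a thin set. Smoothness of $Y$ holds on a dense open subset of $\Pi$. If $\dim Z\geq4$, the Grothendieck--Lefschetz theorem concludes.

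\smallskip
Suppose $\dim Z=3$. Restriction is bijective on $\Pic^0$ and injective on $\NS_\Q$, so we need equality of the Picard numbers. Let $g$ be the composite of $Z\to\mathbb P^N$ with the $\delta$-uple embedding. For large $\delta$, the sheaf $(g_*\omega_Z)(1)$ is globally generated. Under this hypothesis, Ravindra and Srinivas \cite{RS} prove that the geometric generic $Y$ has the same Picard group as $Z$. By Andr\'e's theorem (\cite[Thm.~5.2]{An}, see also \cite{MP}), the points of $\Pi(k_1)$ where the geometric Picard number of a smooth $Y$ exceeds its generic value form a thin set.

\smallskip
Suppose $\dim Z=2$. We first check, over $\bar k_1$ and for $\delta\geq2$, a variant of Weil's equivalence criterion: \emph{a line bundle $L$ which is trivial on the generic member $Y_\eta$ is trivial.} Let $\pi:Z\dashrightarrow\mathbb P^1$ be a general pencil of degree $1$, with generic member $C$ over $\bar k_1(\pi)$. Only finitely many points of $Z$ lie on two distinct curves contained in members of the pencil. Choose a general member $C'$ of degree $\delta-1$ avoiding these points.

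By semicontinuity, $L$ has a nonzero section on $C\cup C'_{\bar k_1(\pi)}$. The two curves are smooth and connected, they meet, and $L$ has degree $0$ on both. Hence the section vanishes nowhere. After scaling by a function of $\pi$, its restriction to $C'$ is defined over $\bar k_1$. View its restriction to $C$ as a rational section $s$ of $L$ on $Z$. Then $\mathrm{div}(s)$ is supported on members of the pencil, and it restricts to the zero divisor on $C'$. As $C'$ is ample, our choice forces $\mathrm{div}(s)=0$. This proves the criterion.

Now let $A=\Pic^0(Y_\eta)/\Pic^0(Z)$, an abelian variety over $k_1(\Pi)$. Rational maps from $\Pi$ to $\Pic^0(Z)$ are constant. The criterion thus shows that the degree zero part of $\NS(Z)$ injects into $A(k_1(\Pi))$. By N\'eron's specialization theorem \cite[Ch.~9, \S6]{La}, specialization is injective on $A(k_1(\Pi))$ outside a thin set. Since $\Pic^0(Z)$ injects into $\Pic^0(Y)$ for all smooth $Y$, we are done.
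\end{proof}

For a model $(X,B)$ and $j\geq1$, put $\cN_j=\OO_X(-E)/\OO_X(-jE)$. The exponential gives an exact sequence $0\to\cN_j\to\OO_{jE}^\times\to\OO_E^\times\to1$. A line bundle on $E$ lifts to $jE$ if and only if it is killed by the boundary map
$$o_j:\Pic E\to H^2(jE,\cN_j).$$

\begin{lemma}\label{lift}
There is an integer $j_0$ such that every line bundle on $E$ killed by $o_{j_0}$ lifts to $X$.
\end{lemma}

\begin{proof}
Choose a coefficient field, so that the $jE$ are projective $k$-schemes. Let $P_j$ and $P_j^0$ be the images of $\Pic((jE)_{\bar k})$ and $\Pic^0((jE)_{\bar k})$ in $\Pic(E_{\bar k})$. The $P_j^0$ form a decreasing sequence of closed subgroups of an algebraic group, so they equal some $P^0$ for large $j$. By finite generation of N\'eron--Severi groups, $P_j/P^0$ is then finitely generated. Moreover $P_j/P_{j+1}$ is torsion free, since $o_{j+1}$ embeds it in a $\Q$-vector space. So the sequence $P_j$ is constant from some $j_0$ on.

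The maps $o_j$ commute with extension of $k$. Hence a line bundle killed by $o_{j_0}$ lifts to every $jE$. Its lifts form an inverse system of nonempty finite-dimensional affine spaces over $k$, whose limit is nonempty. By Grothendieck's existence theorem, the line bundle lifts to $X\otimes_R\hat R$. By Artin--Popescu approximation for the excellent henselian ring $R$, it lifts to $X$.
\end{proof}

\subsection{A Noether--Lefschetz theorem}

For a scheme $W$ over $X$ and a divisor $D\subset X$, write $W_D=W\times_XD$.

\begin{proposition}\label{pic}
Suppose $n\geq4$. Let $(X,B)$ be a model, $U=X\setminus B$, and $U'\to U$ a connected Galois \'etale cover with group $G$. There is an ample transversal divisor $D$ such that
$$\Pic(W)\to\Pic(W_D)/m$$
is surjective for every $m\geq1$ and every $W=U'/H$, with $H$ a subgroup of $G$.
\end{proposition}

\begin{proof}
\textbf{A. Choice of $D$.} Take $(X',B')$ as in Lemma \ref{kaw}, with reduced special fibre $E'$. Let $j_0$ and $\cN=\cN_{j_0}$ be attached to $X'$ by Lemma \ref{lift}. Embed $X$ in $\mathbb P^N_R$. The scheme $E'$ is Cohen--Macaulay of pure dimension $n-1\geq3$, and $\cN$ is an iterated extension of line bundles on $E'$. By Serre duality and Serre vanishing, for large $\delta$,
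\begin{equation}\label{h2}
H^2(X',\cN(-\delta))=0.
\end{equation}
Apply Lemma \ref{nl} to the vertical strata of $B$ and of $B'$, and lift the resulting form to $R$. It defines ample transversal divisors $D\subset X$ and $D'=X'_D\subset X'$.

\smallskip
\textbf{B. Extension to $E'$.} Let $M\in\Pic D'$. We show that a power of $M|_{E'\cap D'}$ extends to $E'$. Let $E_i$, $E_{ij}$, $E_{ijl}$ be the components of $E'$ and their double and triple intersections. When nonempty, they have dimensions at least $3$, $2$, $1$ respectively. Let $D_i$, $D_{ij}$, $D_{ijl}$ be their intersections with $D'$.

By Lemma \ref{nl}, after replacing $M$ by a power, there are $L_i\in\Pic E_i$ and isomorphisms $\psi_i:M|_{D_i}\to L_i|_{D_i}$. The bundles $L_i$ and $L_j$ agree on $D_{ij}$. After taking a further power, they agree on $E_{ij}$, by the same lemma. As $H^0(E_{ij},\OO)=H^0(D_{ij},\OO)$, there is a unique isomorphism $\varphi_{ij}$ between them on $E_{ij}$ which extends $\psi_j\psi_i^{-1}$.

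The defect of the cocycle condition is a unit on $E_{ijl}$. It equals $1$ on $D_{ijl}$, which meets every geometric component of $E_{ijl}$, so it equals $1$. On an snc scheme, such gluing data are equivalent to line bundles. We obtain $L\in\Pic E'$ with $L|_{E'\cap D'}\cong M|_{E'\cap D'}$.

\smallskip
\textbf{C. Extension to $X'$.} The class $o_{j_0}(L)$ vanishes in $H^2(D',\cN|_{D'})$, because $M$ is defined on $D'$. By \eqref{h2} and the exact sequence $0\to\cN(-\delta)\to\cN\to\cN|_{D'}\to0$, it is zero. So $L$ lifts to some $\cL\in\Pic X'$. By proper base change, $M$ and $\cL|_{D'}$ have the same class in $H^2(D',\mu_e)$ for all $e$. Thus every element of $\Pic D'$ has a positive multiple which comes from $\Pic X'$, up to an element divisible by all integers.

\smallskip
\textbf{D. Removal of the multiple.} We now write Picard groups additively. Let $M\in\Pic(W_D)$. The map $X'\setminus B'\to W$ is a finite surjection of regular schemes, hence flat. Pull $M$ back, extend it to the regular scheme $D'$, apply step C, and take the norm. This gives $b\geq1$, $N\in\Pic W$ and $M'\in\Pic(W_D)$ with
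$$bM=N|_{W_D}+bmM'.$$
Apply Proposition \ref{lef} to the direct image of $\mu_b$ under $W\to U$. Injectivity in degree $2$ shows that $N=bN'$ with $N'\in\Pic W$. So $M-N'|_{W_D}-mM'$ is killed by $b$. It therefore comes from $H^1(W_D,\mu_b)=H^1(W,\mu_b)$, and hence from $\Pic W$.
\end{proof}

\subsection{Classes vanishing at the generic point}

The next lemma is a geometric form of the description of negligible classes of degree $2$ in \cite{GM}.

\begin{lemma}\label{ker}
Let $V$ be a regular connected excellent $\Q$-scheme and $V'\to V$ a connected Galois \'etale cover with group $G$. Let $F$ be a local system killed by $m$, with $F(-1)=\Hom(\mu_m,F)$ constant on $V'$. The classes of $H^2(V,F)$ vanishing at the generic point are exactly the sums of classes
$$\Cor_{W/V}(a\cup c_1(M)),\qquad W=V'/H,\quad a\in F(-1)^H,\quad M\in\Pic(W)/m,$$
where $H$ runs through the subgroups of $G$.
\end{lemma}

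\begin{proof}
These sums vanish generically. Conversely, a generically trivial class comes from $H^2_Z(V,F)$ for some closed $Z\neq V$. By purity, this group injects into the sum of the $H^0(k(z),F(-1))$ for $z\in Z\cap V^{(1)}$. Let $a$ be the component at $z$, and let $H$ be the decomposition group of a point of $V'$ above $z$. The image $w$ of that point in $W=V'/H$ has residue field $k(z)$, and $a\in F(-1)^H$. The corestriction of the cup product of $a$ with the cycle class of $\overline{\{w\}}$ is supported on $\overline{\{z\}}$ and has component $a$ at $z$. Summing over $z$ proves the lemma.
\end{proof}

\begin{theorem}\label{key}
Suppose $n\geq4$. Let $U\subseteq S^\circ$ be a nonempty regular open and $U'\to U$ a connected Galois \'etale cover. There is $v\in U^{(1)}$, with only one point of $U'$ above it, which has the following property. For every local system $F$ on $U$ with $F(-1)$ constant on $U'$, every class of $H^2(U,F)$ vanishing over $k(v)$ vanishes over $K$.
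\end{theorem}

\begin{proof}
Write $U=X\setminus B$ and take $D$ as in Proposition \ref{pic}. By Proposition \ref{lef} in degree $0$, the regular schemes $U_D$ and $U'_D$ are connected. Let $v$ be the generic point of $U_D$.

Suppose that $\alpha\in H^2(U,F)$ vanishes over $k(v)$. Write $\alpha|_{U_D}$ as a sum, using Lemma \ref{ker} for $U'_D\to U_D$. By Proposition \ref{pic}, the line bundles which occur extend, modulo $m$, to the corresponding covers of $U$. So $\alpha|_{U_D}=\beta|_{U_D}$ for some $\beta\in H^2(U,F)$ vanishing over $K$. Proposition \ref{lef} in degree $2$ gives $\alpha=\beta$.
\end{proof}

\section{Arithmetic duality theorems}

\subsection{Vanishing of Tate--Shafarevich groups}

\begin{theorem}\label{van}\leavevmode
\begin{itemize}
\item[(i)] If $n\geq3$, then $\Sha^1_\omega(K,F)=0$ for every finite module $F$.
\item[(ii)] Suppose $n\geq4$. Let $L/K$ be a finite Galois extension, and let $\alpha_i\in H^2(K,M_i)$ be finitely many nonzero classes, with $M_i$ of multiplicative type. There are infinitely many $v\in S^{(1)}$, inert in $L$, such that no $\alpha_i$ vanishes over $K_v$. In particular, $\Sha^2_\omega(K,M)=0$ for every $M$ of multiplicative type.
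\end{itemize}
\end{theorem}

\begin{proof}
(i) Extend the class to a regular open $U$, small enough that it vanishes at all points of $U^{(1)}$. Take $D$ as in Proposition \ref{lef}. The class vanishes generically on the regular scheme $U\cap D$, hence on $U\cap D$, hence on $U$.

(ii) Enlarge $L$ so that it splits the $M_i$. Over any field extension of $K$, the group $H^2(-,M_i)$ is the direct limit of the $H^2(-,M_i[m])$, since the geometric points of $M_i$ modulo torsion form a uniquely divisible group. So $\alpha_i$ comes from a class $\beta_i\in H^2(U,M_i[m])$, for some $m$ and all small enough regular opens $U$. We may assume that the normalization $U'$ of $U$ in $L$ is \'etale over $U$. For every $m'$, the sheaf $M_i[m'](-1)=\Hom(\hat M_i,\Z/m')$ is constant on $U'$.

Take $v$ as in Theorem \ref{key}. If $\alpha_i$ vanished over $K_v$, then $\beta_i$ would vanish in $H^2(k(v),M_i[m'])$ for some multiple $m'$ of $m$, and so $\alpha_i=0$. As $U$ can avoid any finite set of places, there are infinitely many such $v$.
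\end{proof}

\subsection{Poitou--Tate duality for finite modules}\label{pt}

Following \cite{Iz}, call $k$ \emph{$d$-good} if it has cohomological dimension $d+1$, if there are compatible isomorphisms $H^{d+1}(k,\mu_m^{\otimes d})\cong\Z/m$, and if for every finite module $N$ killed by $m$ the cup product
$$H^r(k,N)\times H^{d+1-r}(k,\Hom(N,\mu_m^{\otimes d}))\to\Z/m$$
is a perfect pairing of finite groups. For instance $\C$, $\C((t))$ and $\Q_p$ are $d$-good with $d=-1,0,1$.

Assume that $k$ is $d$-good. Let $j:U\to S^\circ$ be a nonempty regular open, $F$ a local system on $U$ killed by $m$, and $F'=\Hom(F,\mu_m^{\otimes(n+d)})$. Put $H^r_c(U,F)=H^r(S^\circ,j_!F)$. Artin--Verdier duality says that the cup product and a trace map give a perfect pairing of finite groups
\begin{equation}\label{av}
H^r(U,F)\times H^{2n+d-r}_c(U,F')\to\Z/m.
\end{equation}
We recall why. Let $u:S^\circ\to S$ and $i:\Spec k\to S$ be the inclusions. By Gabber's theorems \cite[XIII, XVII]{ILO}, direct images are constructible, and $S$ has a dualizing complex $\mathcal K$ with $\mathcal K|_U=\mu_m^{\otimes n}[2n]$ and $i^!\mathcal K=\Z/m$. Hence the $\Z/m$-dual of the complex of Galois modules $i^*Ru_*Rj_*F$ is
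$$i^!u_!j_!F^\vee(n)[2n]=i^*Ru_*j_!F^\vee(n)[2n-1].$$
Duality over $k$ now gives \eqref{av}.

For a finite module $F$ over $K$, put
$$\Sha^r_!(K,F)=\bigcap_V\im\big(H^r_c(V,F)\to H^r(K,F)\big),$$
where $V$ runs through the small enough nonempty opens. A class coming from $H^r_c(V,F)$ vanishes over $K_v$ for $v\notin V$. So $\Sha^r_!\subseteq\Sha^r$.

\begin{theorem}\label{dual}
Suppose that $k$ is $d$-good. For all $n\geq2$ and all $r$, there is a perfect pairing of finite groups
$$\Sha^r_!(K,F)\times\Sha^{2n+d-r}_!(K,F')\to\Q/\Z.$$
If $n=2$ or $r\leq\min(2,n-2)$, these groups equal $\Sha^r(K,F)$ and $\Sha^{2n+d-r}(K,F')$.
\end{theorem}

\begin{proof}
Fix $U$, and let $V\subseteq U$ shrink. In the finite group $H^r(U,F)$, both the image of $H^r_c(V,F)$ and the kernel of restriction to $V$ become constant. For small $V$, the group $\Sha^r_!(K,F)$ is therefore isomorphic to the image of $H^r_c(V,F)\to H^r(V,F)$. Under \eqref{av}, the transpose of this map is, up to sign, the same map for $F'$ in degree $2n+d-r$. The two images are thus dual.

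For $n=2$, the equality $\Sha_!=\Sha$ is in \cite[\S2.2]{Iz}. If $r\leq\min(2,n-2)$, then $\Sha^r(K,F)=0$ by Theorem \ref{van}, the case $r\leq0$ being trivial. Also $H^{2n+d-r}(K,F')=0$, as $2n+d-r>n+d+1$.
\end{proof}

\subsection{Poitou--Tate duality for tori}

\begin{corollary}\label{tori}
Suppose $n\geq4$. Then $\Sha^1_\omega(K,[T_1\to T_2])=0$ for every complex of tori in degrees $-1$ and $0$. In particular $\Sha^1_\omega(K,T)=0$ for every torus $T$. If $k$ is $d$-good, then $\Sha^{2n+d-2}(K,\hat T\otimes\Q/\Z(n+d-1))=0$ as well.
\end{corollary}

\begin{proof}
Choose a surjection $P\to T_2$ with $P$ quasi-trivial, and put $M=T_1\times_{T_2}P$. The complex is quasi-isomorphic to $[M\to P]$. By Hilbert's Theorem 90, its $H^1$ embeds in $H^2(K,M)$, compatibly with field extensions. Theorem \ref{van} applies. The last assertion holds because $2n+d-2>n+d+1$.
\end{proof}

Together with the case $n=2$, which is in \cite[\S2.3]{Iz}, this proves Theorem \ref{B}(ii).

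\section{Arithmetic applications}

Here $k$ is again any field of characteristic $0$.

\begin{theorem}\label{lgp}
Suppose $n\geq4$. Let $Y$ be one of the following:
\begin{itemize}
\item[(i)] a torsor under a linear $K$-group $G$ whose identity component $G^\circ$ is solvable;
\item[(ii)] a homogeneous space of $\mathrm{SL}_N$ with geometric stabilizers of multiplicative type;
\item[(iii)] a Severi--Brauer variety.
\end{itemize}
If $Y(K_v)\neq\emptyset$ for almost all $v\in S^{(1)}$, then $Y(K)\neq\emptyset$.
\end{theorem}

\begin{proof}
(i) Suppose $Y(K)=\emptyset$. Let $L/K$ be a finite Galois extension splitting the finite \'etale scheme $Y/G^\circ$. Let $Y_i$ be the fibres of $Y$ over the $K$-points of $Y/G^\circ$, if there are any. These are nontrivial $G^\circ$-torsors. Let $T$ be the torus obtained by dividing $G^\circ$ by its unipotent radical. Torsors under unipotent groups are trivial, so the $Y_i$ have nonzero classes in $H^1(K,T)$. As in Corollary \ref{tori}, these give nonzero classes $\alpha_i\in H^2(K,M)$.

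Take any of the infinitely many places $v$ of Theorem \ref{van}(ii). As $v$ is inert in $L$, every $K_v$-point of $Y/G^\circ$ is a $K$-point. As $\alpha_i$ is nonzero over $K_v$, we have $Y_i(K_v)=\emptyset$. Hence $Y(K_v)=\emptyset$.

(ii) The stabilizer has a natural $K$-form $M$, and the Springer class of $Y$ lies in $H^2(K,M)$. This class vanishes over an extension if and only if $Y$ is dominated there by an $\mathrm{SL}_N$-torsor, that is, if and only if $Y$ has a point there. Apply Theorem \ref{van}.

(iii) Apply Theorem \ref{van} to $\Gm$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{remark}
In dimension $2$, the varieties in (ii) can violate the local-global principle with no Brauer--Manin obstruction \cite{ILA}.
\end{remark}

\section{Optimality}

All our examples are cones. Let $V$ be a field or a complete discrete valuation ring. Let $\cA$ be a projective abelian scheme of relative dimension $g\geq2$ over $V$, and $\cL$ a sufficiently ample line bundle. Let $R$ be the completion of $\bigoplus_{j\geq0}H^0(\cA,\cL^j)$ at its homogeneous maximal ideal. It is normal of dimension $n=g+1+\dim V$.

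The blow-up $X$ of $S$ along the vertex $\Sigma=\Spec V$ is the base change to $R$ of the total space of $\cL^{-1}$. It is regular, and its exceptional divisor is $\cA$, with conormal bundle $\cL$. We pull classes back to $X$ by the retraction $X\to\cA$. A class which is nonzero at the generic point of $\cA$ stays nonzero over $K$, as one sees by completing $K$ along $\cA$.

For $v\in S^{(1)}$, let $D$ and $\tilde D$ be its closures in $S$ and in $X$, and put $Z=\tilde D\cap\cA$. Then $\dim Z\leq n-2$, and $Z$ has the same reduced special fibre as $\tilde D$.

Finally, if $L/K$ is finite separable and $T=R_{L/K}\Gm/\Gm$, then $H^1(K,T)=\Ker(\Br K\to\Br L)$, and likewise over $K_v$. Hence
\begin{equation}\label{norm}
\Sha^1(K,T)=\Ker\big(\Sha^2(K,\Gm)\to\Br L\big).
\end{equation}
In particular, every element of $\Sha^2(K,\Gm)$ lies in $\Sha^1$ of some torus.

\subsection{Dimension 3}

\begin{lemma}\label{br}
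If $V=\C$ and $\cA=A$ is an abelian surface, then $\Sha^2(K,\Gm)=\Br A$.
\end{lemma}

\begin{proof}
For every $v$, the scheme $Z$ has dimension at most $1$. So $H^2(\tilde D,\mu_m)=H^2(Z,\mu_m)=\Pic(Z)/m$, and line bundles on $Z$ lift to $\tilde D$ without obstruction. Hence the classes of $\Br A$ vanish over $k(v)$.

Conversely, a class of $\Sha^2(K,\Gm)$ is unramified on $X\setminus A$. By purity it comes from some $\alpha\in H^2(X\setminus A,\mu_m)$. Let $\rho\in H^1(A,\Z/m)$ be the residue of $\alpha$, and let $C\subset A$ be a smooth ample curve. The class $\alpha$ vanishes at the generic point of $X\times_AC$, which lies in $S^{(1)}$. So $\rho|_C=0$, and $\rho=0$ by the Lefschetz theorem. Thus $\alpha$ comes from $H^2(X,\mu_m)=H^2(A,\mu_m)$.
\end{proof}

Over $\C$ we ignore Tate twists.

\begin{theorem}\label{dim3}
Over $\C((x,y,z))$, there is a torus with $\Sha^1\neq0$. There is also a torus $T$ with $\Sha^1(T)=0$ and $\overline{\Sha^3(\hat T\otimes\Q/\Z)}\neq0$.
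\end{theorem}

\begin{proof}
The Brauer group of a complex abelian surface is nonzero. So the first assertion follows from Lemma \ref{br} and \eqref{norm}. For the second, consider the isogeny of degree $2$
$$\pi:A'=\C/(2\Z+2i\Z)\times\C/\Z[i]\longrightarrow A=\C/(\Z+2i\Z)\times\C/\Z[i].$$
In a suitable basis $e_1,\dots,e_4$ of $H^1(A,\Z)$, the holomorphic $2$-form is
$$(e_1+2ie_2)(e_3+ie_4)=(e_1e_3-2e_2e_4)+i(e_1e_4+2e_2e_3).$$
Its real and imaginary parts form a basis of the transcendental lattice $\Lambda$ of $A$. A basis of $H^1(A',\Z)$ is $e_1/2,e_2,e_3,e_4$. So the transcendental lattice $\Lambda'$ of $A'$ satisfies $\pi^*\Lambda=2\Lambda'$, and $\pi_*\Lambda'=\Lambda$ because $\pi_*\pi^*=2$. Now $\Br A=\Hom(\Lambda,\Q/\Z)$, and restriction and corestriction are dual to $\pi_*$ and $\pi^*$. Therefore
$$\Br A\xrightarrow{\sim}\Br A',\qquad\Ker(\Cor:\Br A'\to\Br A)\cong(\Z/2)^2.$$

Let $L/K$ be the quadratic extension given by the cone over $(A',\pi^*\cL)$, and put $T=R_{L/K}\Gm/\Gm$. By Lemma \ref{br} and \eqref{norm}, $\Sha^1(K,T)=0$.

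The module $\hat T\otimes\Q/\Z$ is the kernel of the trace $R_{L/K}\Q/\Z\to\Q/\Z$. By the Merkurjev--Suslin theorem, $H^2(K,\Q/\Z)$ is divisible, so corestriction from $L$ surjects onto it. The same holds over each $K_v$. Hence
$$\Sha^3(K,\hat T\otimes\Q/\Z)=\Ker\big(\Cor:\Sha^3(L,\Q/\Z)\to\Sha^3(K,\Q/\Z)\big).$$
A class in this kernel has no residue on $X\times_AA'$, except possibly along $A'$. By reciprocity at points of codimension $2$ \cite[\S1]{Ka}, that residue lies in $\Br A'$. Residues commute with corestriction, so we get a map
$$\Sha^3(K,\hat T\otimes\Q/\Z)\to\Ker(\Cor:\Br A'\to\Br A).$$
This map is onto. Indeed, let $\beta$ be in the target, and let $t\in H^0(A,\cL)\subset R$ be nonzero. The class $\beta\cup(t)$ is locally trivial by Lemma \ref{br}, its corestriction is zero, and its residue is $\pm\beta$. A group with a nonzero finite quotient is not divisible.
\end{proof}

\subsection{Positive residue characteristic}

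The proof of Lemma \ref{lift} uses that the obstruction groups are torsion free. In residue characteristic $p$ they can be killed by taking $p$-th powers, an observation which goes back to Artin \cite{Ar}.

\begin{theorem}\label{charp}
Let $V$ be a complete discrete valuation ring with residue field $k$ of characteristic $p>0$. There is a complete normal local domain $R\supset V$, of dimension $4$ and with residue field $k$, such that $\Sha^2(K,\mu_\ell)\neq0$ for every prime $\ell\neq p$. For each such $\ell$, some $K$-torus has an element of order $\ell$ in its $\Sha^1$.
\end{theorem}

\begin{proof}
Let $C_0$ be an elliptic curve over $k$. Its lifts to $V$ have uncountably many $j$-invariants. So two of them, $\mathcal C_1$ and $\mathcal C_2$, have non-isogenous geometric generic fibres. Take the cone over $\cA=\mathcal C_1\times_V\mathcal C_2$. Let $M$ be the line bundle of the diagonal of $C_0\times C_0$. By proper base change, $c_1(M)$ extends to a class $c\in H^2(\cA,\mu_\ell)$.

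On the geometric generic fibre of $\cA$, the K\"unneth component of $c$ in $H^1\otimes H^1$ is nonzero, while that of every divisor class is zero. So $c$ defines a nonzero Brauer class there, and $c$ is nonzero over $K$.

Fix $v\in S^{(1)}$. We lift a $p$-power of $M$ from the special fibre of $Z$ to $\tilde D$, in two steps. Since $\dim Z\leq2$, the generic fibre of $Z\to\Spec V$ has dimension at most $1$.
\begin{itemize}
\item Let $\varpi$ be a uniformizer of $V$. The successive obstructions to lifting to $Z$ lie in the groups $H^2(Z,\varpi^j\OO_Z/\varpi^{j+1}\OO_Z)$, which are killed by $p$. For large $j$, the sheaf $\varpi^j\OO_Z$ is flat over $V$. The quotient is then supported in dimension at most $1$, and the group vanishes. So a $p$-power of $M$ lifts formally, and hence to $Z$.
\item The successive obstructions to lifting from $Z$ to $\tilde D$ lie in the groups $H^2(Z,\cL^j)$, $j\geq1$. These are finitely generated torsion $V$-modules, so each is killed by a power of $p$. They vanish for large $j$, as $\cL$ is ample. So a further $p$-power lifts formally. Since $R$ is complete along $\Sigma$, it lifts to $\tilde D$.
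\end{itemize}
By proper base change, $p^ac|_{\tilde D}$ is the class of a line bundle for some $a$. Hence $c$ vanishes over $k(v)$. The assertion on tori follows from \eqref{norm}.
\end{proof}

\subsection{Degrees at least 3}

Fix a prime $\ell\geq5$. For a scheme $Y$, let $\bK(Y)$ be its nonconnective $K$-theory spectrum modulo $\ell$. For $Y$ over $\C$, let $\bL(Y)=\bK(Y)[\beta^{-1}]$, where $\beta$ is the Bott element, and let $\bQ(Y)$ be the cofibre of $\bK(Y)\to\bL(Y)$. Subscripts denote homotopy groups. The schemes below are essentially of finite type over a complete local $\C$-algebra with residue field $\C$. We use four known results.
\begin{itemize}
\item[(K1)] $\bK$ agrees with homotopy $K$-theory modulo $\ell$ \cite[IV.12]{We}. It ignores nilpotents and has Mayer--Vietoris sequences for abstract blow-up squares \cite{Ci}. The same then holds for $\bL$ and $\bQ$.
\item[(K2)] Thomason's multiplicative spectral sequence $H^p(Y,\mu_\ell^{\otimes q})\Rightarrow\bL_{2q-p}(Y)$ converges (see \cite{CM}). We write $F^p$ for its filtration.
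\item[(K3)] For a field $\kappa\supseteq\C$, the norm residue theorem gives $\bK_*(\kappa)=H^*(\kappa,\Z/\ell)[\beta]$ \cite[VI.4]{We}. So the spectral sequence of $\kappa$ degenerates, and $\bL_i(\kappa)=\bK_i(\kappa)\oplus F^{i+2}\bL_i(\kappa)$. In particular $\bQ_i(\kappa)=0$ for $i>\mathrm{cd}\,\kappa-2$.
\item[(K4)] A henselian local ring has the same $\bK_i$ as its residue field for $i\geq0$. This is Gabber's rigidity theorem \cite{Ga1}, together with the vanishing of $K_{-1}$ of such a ring \cite[Thm.~3.7]{Dr}.
\end{itemize}

\begin{lemma}\label{cof}
Let $Y$ be proper over $\C[[t]]$, of dimension at most $e$. Then $\bQ_i(Y)=0$ for $i>e-2$, and $\bQ_{e-2}(Y)$ injects into $\bigoplus\bQ_{e-2}(k(y))$, where $y$ runs through the generic points of the components of dimension $e$.
\end{lemma}

\begin{proof}
Every point $y$ satisfies $\mathrm{cd}\,k(y)\leq\dim\overline{\{y\}}$. If $Y$ is regular, localization and d\'evissage filter $\bQ(Y)$ with layers $\bigoplus_y\bQ(k(y))$, and (K3) concludes. In general we may assume $Y$ reduced. Take a resolution $Y'\to Y$ whose centre and exceptional locus have dimension less than $e$. By (K1) and induction on $e$, the map $\bQ_i(Y)\to\bQ_i(Y')$ is injective for $i\geq e-2$.
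\end{proof}

\begin{theorem}\label{deg3}
For every $r\geq3$, there is a complete normal local $\C$-algebra of dimension $n=r+2$, with residue field $\C$, such that $\Sha^r(K,\Z/\ell)\neq0$.
\end{theorem}

The expected dual group lies in degree $2n-1-r=n+1$, and is zero.

\begin{proof}
\textbf{A. The class.} Let $V=\C[[t]]$. Choose an elliptic curve $\mathcal C$ over $\Q[t]_{(t)}$ with nonconstant $j$-invariant, and let $C_0$ be its special fibre. Choose complex elliptic curves $C_1,\dots,C_{r-2}$ with algebraically independent $j$-invariants, and nonzero classes $\chi_i\in H^1(C_i,\Z/\ell)$. Take the cone over the product
$$\cA=C_0\times\mathcal C\times C_1\times\dots\times C_{r-2}$$
formed over $V$. As before, let $c\in H^2(\cA,\Z/\ell)$ extend the class of the diagonal of $C_0\times C_0$. Put
$$\alpha=c\cup\chi_1\cup\dots\cup\chi_{r-2}\in H^r(\cA,\Z/\ell).$$

As in Theorem \ref{charp}, the class $c$ is generically nonzero on $C_0\times\mathcal C$ over $\overline{\Q(t)}$. We use the following theorem of Gabber \cite{Ga2}. Suppose that a class modulo $\ell$ on a variety over an algebraically closed field $\Omega$ of characteristic $0$ is generically nonzero. Then so is its external product with a nonzero class in $H^1$ of an elliptic curve, defined over an algebraically closed extension of $\Omega$, whose $j$-invariant is not in $\Omega$. Applying this $r-2$ times shows that $\alpha$ is nonzero at the generic point of $\cA$, hence over $K$.

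The cohomology of the special fibre $\cA_0$ is generated by classes coming from curves, so its spectral sequence (K2) degenerates. By proper base change, the same holds for $X$. Choose $\eta\in F^r\bL_{r-2}(X)$ with leading term $\alpha$. We now fix $v\in S^{(1)}$ and show that $\alpha$ vanishes over $k(v)$.

\smallskip
\textbf{B. The class $\eta|_Z$ comes from $\bK_{r-2}(Z)$.} We have $\dim Z\leq r$. Let $z$ be the generic point of a component of dimension $r$. Then $F^r\bL_{r-2}(k(z))=H^r(k(z),\Z/\ell)$. By Lemma \ref{cof}, it is enough to prove that $\alpha$ vanishes at $z$.

If the component is $\cA_0$, this is clear, because $c$ is a divisor class there. Otherwise the component is flat over $V$, and we use the affine Lefschetz argument of Saito and Sato \cite{SS}. Let $Y$ be a projective resolution of the component whose reduced special fibre $Y_0$ is snc. Let $H$ be a regular ample divisor transversal to $Y_0$. By transversality and purity, the derived direct image of $\Z/\ell$ from $Y\setminus H$ commutes with restriction to $Y_0$. Proper base change gives
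$$H^r(Y\setminus H,\Z/\ell)=H^r(Y_0\setminus H,\Z/\ell).$$
This group is zero, since $Y_0\setminus H$ is affine of dimension $r-1$ over $\C$.

\smallskip
\textbf{C. The class $\eta|_{\tilde D}$ comes from $\bK_{r-2}(\tilde D)$.} By (K1), we have an exact sequence
$$\bK_{r-2}(\tilde D)\oplus\bK_{r-2}(D\cap\Sigma)\to\bK_{r-2}(Z)\to\bK_{r-3}(D)\to\bK_{r-3}(\tilde D)\oplus\bK_{r-3}(D\cap\Sigma).$$
By (K4), the map $\bK_i(D)\to\bK_i(D\cap\Sigma)$ is bijective for $i=r-3$ and $i=r-2$. This is where $r\geq3$ is used. So $\bK_{r-2}(\tilde D)\to\bK_{r-2}(Z)$ is onto. By (K2) and proper base change, $\bL(\tilde D)\to\bL(Z)$ is an equivalence. The claim now follows from step B.

\smallskip
\textbf{D. Conclusion.} Over $k(v)$, the class $\eta$ lies both in $\bK_{r-2}$ and in $F^r\bL_{r-2}$. By (K3) it is zero, and so is its leading term $\alpha$.
\end{proof}

Weil restriction to a power series field turns Theorems \ref{charp} and \ref{deg3} into parts (ii) and (iii) of Theorem \ref{C}.

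\end{document}
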